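\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\K{\mathbb{K}}
\def\rE{{\rm E}}
\def\rP{{\rm P}}
\def\bE{{\bf E}}
\def\1{{\bf 1}}
\def\cD{{\cal D}}
\def\cF{{\cal F}}
\def\cM{{\cal M}}
\def\u{\boldsymbol{u}}
\def\v{\boldsymbol{v}}
\def\x{\boldsymbol{x}}
\def\y{\boldsymbol{y}}
\def\B{\boldsymbol{B}}
\def\W{\boldsymbol{W}}
\def\X{\boldsymbol{X}}

\begin{document}

\title{\bf Determinantal Martingale Representation\\
for the Elliptic Process of Type A:\\
a Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Katori's elliptic Dyson model of type A consists of $N$ noncolliding
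diffusions on a circle with a theta-function drift.
Its determinantal martingale representation (DMR) was stated for the
equidistant initial configuration and all observables.
We show that this statement is false: for every $N$, the formula
gives a negative value to a two-time event.
We give a short proof of what is true.
DMR holds as stated for one-time observables, the case
treated by the original argument. It holds for all observables and
all admissible initial configurations once a single indicator is inserted.
The proof uses Liouville's theorem, Girsanov's theorem and
the symmetries of a prism.
\end{abstract}

\section{Introduction}

Dyson's Brownian motion with $\beta=2$ \cite{Dys62} is the basic example of a
{\it determinantal process}: its correlation functions at any finite set of
times are minors of one kernel \cite{EM98,For10}.
Katori and Tanemura \cite{KT13} and Katori \cite{Kat14} traced this property
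to a {\it determinantal martingale representation} (DMR), which replaces the
interacting system by independent particles weighted by a determinant of
martingales. In \cite{Kat15} Katori constructed an elliptic version of the model
on a circle, and DMR for it is the main theorem of that paper.
Here we give a short proof of DMR for this model, and we show that the
theorem has to be corrected when more than one time is observed.

The circle in \cite{Kat15} has length $2\pi r$. Dividing lengths by $2\pi r$
and times by $(2\pi r)^2$ preserves Brownian motion and all the theta
functions involved, so we take $2\pi r=1$.
Fix $N\geq 1$, $0<t_*<\infty$ and $\delta\in\frac12\Z$. With
\begin{equation}
\vartheta_1(z;\tau)=2\sum_{n\geq1}(-1)^{n-1}e^{\pi i\tau(n-1/2)^2}
\sin\{(2n-1)\pi z\},
\label{eq:theta}
\end{equation}
define, for $0\leq t<t_*$,
\[
\tau_t=2\pi iN(t_*-t),\qquad \theta(t,z)=\vartheta_1(z;\tau_t),\qquad
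A(t,z)=\frac{\partial_z\theta(t,z)}{\theta(t,z)}.
\]
For $\x\in\R^N$ write $\overline{x}=\delta+x_1+\cdots+x_N$, and let
\[
\Omega=\{\x\in\R^N: x_1<\cdots<x_N<x_1+1,\ 0<\overline{x}<1\}.
\]
This is a prism, the product of a simplex and an interval.
The model is the solution $\X$ of
\begin{equation}
dX_j(t)=dB_j(t)+\Big\{\sum_{k\neq j}A(t,X_j(t)-X_k(t))
+A(t,\overline{X}(t))\Big\}dt,\qquad \X(0)=\u\in\Omega,
\label{eq:SDE}
\end{equation}
where $\B$ is a standard Brownian motion in $\R^N$.
We denote its expectation by $\E_{\u}$.
Only the unlabeled configuration $\Xi(t)=\sum_j\delta_{X_j(t)\bmod 1}$
is observed. Fix $T\in[0,t_*)$. An {\it observable} is a bounded measurable
function $F$ of a path on $[0,T]$ that depends only on its unlabeled
configurations. The standard examples are
\begin{equation}
F(\X)=\prod_{m=1}^M g_m(\X(t_m)),\qquad 0\leq t_1<\cdots<t_M\leq T,
\label{eq:F}
\end{equation}
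with each $g_m$ bounded, measurable, symmetric and $1$-periodic in every variable.

Let $\W$ be a Brownian motion in $\R^N$ started at $\u$, with law $\rP_{\u}$,
expectation $\rE_{\u}$ and filtration $\cF_t$.
Let $\widetilde{\W}$ be an independent one started at $0$, with
expectation $\widetilde{\rE}$. Put $Z_j=W_j+i\widetilde{W}_j$ and
$\bE_{\u}=\rE_{\u}\otimes\widetilde{\rE}$. As in \cite{Kat15}, define
\begin{gather}
\Phi_k(z)=\frac{\theta(0,\overline{u}+z-u_k)}{\theta(0,\overline{u})}
\prod_{\ell\neq k}\frac{\theta(0,z-u_\ell)}{\theta(0,u_k-u_\ell)},
\qquad 1\leq k\leq N,
\label{eq:Phi}\\
\cM_k(t,z)=\widetilde{\rE}\big[\Phi_k(z+i\widetilde{W}_1(t))\big],\qquad
\cD(t,\x)=\det_{1\leq j,k\leq N}[\cM_k(t,x_j)].
\label{eq:MD}
\end{gather}
By $\u=\v$ we mean the equidistant initial condition
\[
v_j=\frac{j-1}{N},\qquad \delta=-\frac{N-2}{2},\qquad
\mbox{so that }\overline{v}=\frac12.
\]
Theorem 3.1 of \cite{Kat15} asserts that, for every observable,
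\begin{equation}
\E_{\v}[F(\X)]=\rE_{\v}\big[F(\W)\,\cD(T,\W(T))\big]
=\bE_{\v}\Big[F(\W)\det_{1\leq j,k\leq N}[\Phi_k(Z_j(T))]\Big].
\label{eq:claim}
\end{equation}
(There $\W$ is wrapped on the circle, which gives the same values;
see Section \ref{sec:wrap}.)

{\it This statement cannot be proved at full strength, because it is false.}
For every $N$ and any two times $0<t_1<t_2\leq T$, there is a nonnegative
observable (\ref{eq:F}) for which the right side of (\ref{eq:claim}) is negative.
The spatio-temporal kernel in Corollary 3.3 of \cite{Kat15} fails as well
(Proposition \ref{prop:false}). The argument in \cite{Kat15} treats $M=1$
and appeals to the Markov property for $M\geq2$, and the gap is in this last step.
We prove the following instead (Theorem \ref{thm:DMR} and Corollary \ref{cor:det}).
\begin{itemize}
\item For $M=1$, (\ref{eq:claim}) holds as stated, and each $\Xi(t)$ is a
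determinantal point process with the kernel of \cite{Kat15}.
\item For all observables and all $\u\in\Omega$, (\ref{eq:claim}) holds once
the paths on which $\overline{W}$ leaves $(0,1)$ are discarded.
\item No path need be discarded, for any $M$ and $\u$, if the $g_m$ are even about
the hyperplanes $\overline{x}=0$ and $\overline{x}=1$.
\end{itemize}

The closest later work is \cite{Kat16}. There Katori constructs the model by a
Girsanov transformation and proves DMR, from any initial configuration, for a
specially defined collection of observables. For one particle they are required
to be even about the walls. In \cite{Kat17} he accordingly describes the model as
determinantal for a set of observables. The use of Girsanov's theorem and the
idea of the third item above are taken from \cite{Kat16}.
We have not seen the failure of (\ref{eq:claim}) recorded.
The noncolliding bridges of type A in \cite{Kat19} are built from theta functions
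of another norm, and our counterexample does not concern them.

The proof in \cite{Kat15} verifies the Kolmogorov equation by a calculation with
Weierstrass functions. It then uses three elliptic determinant evaluations
\cite{TV97,RS06,For10}, an explicit Gaussian average of the Macdonald denominator,
and a Karlin--McGregor formula for the killed process.
The proof in \cite{Kat16} also relies on Weierstrass functions and on \cite{RS06}.
We avoid these steps by two observations.
First, $\cD$ solves the backward heat equation by construction, and Liouville's
theorem shows that $\nabla\log\cD$ is the drift in (\ref{eq:SDE}); no constant
has to be evaluated. Second, an isometry of $\Omega$ fixes $\v$ and exchanges the
two ends of the prism, so the paths leaving through the two ends cancel.
The tools themselves are classical. The Liouville argument is the standard one for
theta determinants, as in \cite[Section 3]{RS06}. Reflection at collisions goes back to
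\cite{KM59}, and to \cite{HW96} on the circle. Antisymmetric theta functions
serve as space-time harmonic functions also in \cite{Def16}.

Section \ref{sec:prelim} contains four short lemmas.
Section \ref{sec:main} gives DMR, the fixed-time kernel and the counterexample.
No result of \cite{Kat15} is used.

\section{Preliminaries}\label{sec:prelim}

\subsection{Theta functions of order $N$}

We use the following facts \cite[Chapters XX and XXI]{WW27}.
The function $\vartheta_1(\cdot\,;\tau)$ is entire and odd, its zeros are simple
and form the lattice $\Z+\tau\Z$, and
\[
\vartheta_1(z+1;\tau)=-\vartheta_1(z;\tau),\qquad
\vartheta_1(z+\tau;\tau)=-e^{-\pi i(2z+\tau)}\vartheta_1(z;\tau).
\]
For purely imaginary $\tau$ it is real on $\R$ and positive on $(0,1)$.
An elliptic function with at most one simple pole in a period cell, and
no other pole, is constant.

Let $V_t$ be the space of entire functions $f$ with
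\begin{equation}
f(z+1)=(-1)^Nf(z),\qquad
f(z+\tau_t)=(-1)^Ne^{-\pi i(2Nz+N\tau_t+2\delta)}f(z).
\label{eq:V}
\end{equation}
The rules for $\vartheta_1$ show that
\begin{equation}
\prod_{\ell=1}^N\theta(t,z-a_\ell)\in V_t
\quad\mbox{whenever}\quad a_1+\cdots+a_N=-\delta.
\label{eq:prod}
\end{equation}

\begin{lem}\label{lem:fourier}
The elements of $V_t$ are exactly the series
\begin{equation}
\sum_{m\in\Z+N/2}b_m\,e^{-2\pi^2m^2(t_*-t)+2\pi imz}
\quad\mbox{with}\quad b_{m+N}=(-1)^Ne^{2\pi i\delta}b_m.
\label{eq:series}
\end{equation}
In particular, the condition on $(b_m)$ does not depend on $t$.
\end{lem}

\begin{proof}
The first relation in (\ref{eq:V}) means that
$f(z)=\sum_{m\in\Z+N/2}a_me^{2\pi imz}$. The second then reads
$a_{m+N}=(-1)^Ne^{2\pi i\delta}e^{\pi i\tau_t(2m+N)}a_m$, and
\[
\pi i\tau_t(2m+N)=-2\pi^2(t_*-t)\{(m+N)^2-m^2\}.
\]
Put $a_m=b_me^{-2\pi^2m^2(t_*-t)}$. The resulting $b_m$ are bounded, so
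every series (\ref{eq:series}) is entire.
\end{proof}

\subsection{Determinantal martingale and its factorization}

Set
\[
h(t,\x)=\theta(t,\overline{x})\prod_{1\leq j<k\leq N}\theta(t,x_k-x_j).
\]
This function is positive on $\Omega$ and zero on $\partial\Omega$.
Since $A(t,\cdot)$ is odd, the drift in (\ref{eq:SDE}) is $\nabla\log h$.

\begin{lem}\label{lem:D}
{\rm (i)} We have $\cM_k(t,\cdot)\in V_t$. The function $\cD$ is real, smooth
and bounded on $[0,T]\times\R^N$. The processes $\cM_k(t,W_j(t))$ and
$\cD(t,\W(t))$ are martingales with initial values $\delta_{jk}$ and $1$.

\noindent{\rm (ii)} $\cD(t,\x)=c(t)h(t,\x)$ with $c(t)>0$.
\end{lem}

\begin{proof}
(i) By (\ref{eq:prod}), $\Phi_k\in V_0$, so $\Phi_k$ is a series (\ref{eq:series})
with $t=0$. Since $\widetilde{\rE}[e^{-2\pi m\widetilde{W}_1(t)}]=e^{2\pi^2m^2t}$,
termwise integration shows that $\cM_k(t,z)$ is the series (\ref{eq:series}) at
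time $t$ with the same $b_m$. Fubini's theorem applies because
\begin{equation}
\widetilde{\rE}\big|\Phi_k(z+i\widetilde{W}_1(t))\big|
\leq\sum_m|b_m|e^{-2\pi^2m^2(t_*-t)-2\pi m\Im z}<\infty.
\label{eq:bound}
\end{equation}
Hence $\cM_k(t,\cdot)\in V_t$. On $[0,T]\times\R$ the function $\cM_k$ is smooth
and bounded. It is real there because $\Phi_k$ is real on $\R$ and
$\widetilde{W}_1$ is symmetric.
Each term of the series is annihilated by $\partial_t+\frac12\partial_z^2$, so
$(\partial_t+\frac12\Delta)\cD=0$. It\^o's formula gives the martingale property,
and $\Phi_k(u_j)=\delta_{jk}$ gives the initial values.

(ii) Fix $t$, and fix $x_2,\dots,x_N\in\C$ distinct modulo $\Z+\tau_t\Z$.
As functions of $x_1$, both $\cD$ and $h$ lie in $V_t$, by (i) and (\ref{eq:prod}).
Thus $\cD/h$ is elliptic in $x_1$. The determinant vanishes at
$x_1=x_2,\dots,x_N$, so the only possible pole in a period cell is the simple one
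coming from $\theta(t,\overline{x})$. Therefore $\cD/h$ does not depend on $x_1$.
The same holds for each variable, so the meromorphic function $\cD/h$ is a
constant $c(t)$.

Now $c(t)=\cD(t,\u)/h(t,\u)$ is real and continuous, and $c(0)>0$.
It never vanishes, because $\rE_{\u}[\cD(t,\W(t))]=1$.
\end{proof}

\subsection{The $h$-transform}

Let $\sigma$ be the first exit time of $\W$ from $\Omega$.

\begin{lem}\label{lem:h}
The process $\X$ stays in $\Omega$ on $[0,T]$, and for every observable
\[
\E_{\u}[F(\X)]=\rE_{\u}\big[F(\W)\,\cD(T,\W(T));\ \sigma>T\big].
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:D}, $L(t)=\cD(t\wedge\sigma,\W(t\wedge\sigma))$ is a bounded
nonnegative continuous martingale with $L(0)=1$ and
$L(T)=\1(\sigma>T)\cD(T,\W(T))$. So $Q=L(T)\rP_{\u}$ is a probability measure
with $Q(\sigma>T)=1$. Girsanov's theorem for absolutely continuous measures
\cite[Chapter VIII, Section 1]{RY99} states that
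$W_j-\int L^{-1}d\langle W_j,L\rangle$ is a $Q$-local martingale.
By L\'evy's characterization and Lemma \ref{lem:D} (ii),
\[
\W(t)-\u-\int_0^t\nabla\log h(s,\W(s))\,ds,\qquad 0\leq t\leq T,
\]
is then a $Q$-Brownian motion. Under $Q$, therefore, $\W$ solves (\ref{eq:SDE})
and stays in $\Omega$. The drift is smooth on $[0,T]\times\Omega$, so up to its
exit time a solution is uniquely determined by the driving path.
Hence $\X$ has the law of $\W$ under $Q$.
\end{proof}

\subsection{Reflections in the faces of $\Omega$}

The prism has two kinds of faces. The {\it collision faces}, present when $N\geq2$,
lie in the hyperplanes $x_j=x_{j+1}$ and $x_N=x_1+1$. The reflections in them are
\[
(x_j,x_{j+1})\mapsto(x_{j+1},x_j)\quad\mbox{and}\quad
(x_1,x_N)\mapsto(x_N-1,x_1+1).
\]
They preserve the unlabeled configuration and $\overline{x}$.
The two {\it ends} lie in $\overline{x}=a$, $a=0,1$, with reflections
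\[
R_a\x=\x-\frac{2(\overline{x}-a)}{N}(1,\dots,1).
\]
These preserve all differences $x_k-x_j$ and send $\overline{x}$ to $2a-\overline{x}$.
Each of the reflections changes the sign of $\cD(t,\cdot)$.
For the collision faces this follows from (\ref{eq:MD}) and (\ref{eq:V}),
and for the ends from Lemma \ref{lem:D} (ii).

\begin{lem}\label{lem:refl}
Let $R$ be the reflection in a face. Let $\Lambda\in\cF_\sigma$ be an event on which
$\sigma\leq T$ and $\W(\sigma)$ lies in that face.
Let $G$ be a bounded measurable function of the path which, on $\Lambda$, is
unchanged when $R$ is applied to the part of the path after $\sigma$. Then
$\rE_{\u}[G(\W)\cD(T,\W(T));\Lambda]=0$.
\end{lem}

\begin{proof}
Given $\cF_\sigma$, on $\Lambda$ the process $\W(\sigma+\cdot)$ is a Brownian motion
started at a fixed point of $R$, so its law is invariant under $R$.
Applying $R$ keeps $G$ and changes the sign of $\cD$.
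\end{proof}

\subsection{Wrapped Brownian motion}\label{sec:wrap}

Let $p_{\rm BM}$ be the heat kernel on $\R$ and put
$p(t,y|x)=\sum_{\ell\in\Z}(-1)^{N\ell}p_{\rm BM}(t,y+\ell|x)$.
If $f$ is bounded and measurable with $f(y+1)=(-1)^Nf(y)$, then
\begin{equation}
\int_0^1p(t,y|x)f(y)\,dy=\int_\R p_{\rm BM}(t,y|x)f(y)\,dy,
\label{eq:wrap}
\end{equation}
and this function of $x$ obeys the same rule as $f$.
In \cite{Kat15} the right side of (\ref{eq:claim}) is written with $N$ independent
processes on $[0,1)$ having the transition density $p$, which is signed for odd $N$.
The $g_m$ are periodic, and $\cD$ obeys the above rule in each variable.
So (\ref{eq:wrap}), applied to each coordinate from the last time step to the
first, turns that expression into ours.

\section{Main Results}\label{sec:main}

\subsection{Determinantal martingale representation}

Let $\overline{\sigma}=\inf\{t\geq0:\overline{W}(t)\in\{0,1\}\}$.

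\begin{thm}\label{thm:DMR}
{\rm (a)} For every $\u\in\Omega$ and every observable $F$,
\begin{align}
\E_{\u}[F(\X)]
&=\rE_{\u}\big[F(\W)\,\1(\overline{\sigma}>T)\,\cD(T,\W(T))\big]\nonumber\\
&=\bE_{\u}\Big[F(\W)\,\1(\overline{\sigma}>T)
\det_{1\leq j,k\leq N}[\Phi_k(Z_j(T))]\Big].
\label{eq:DMR}
\end{align}
{\rm (b)} If $\u=\v$ and $F$ is of the form (\ref{eq:F}) with $M=1$, the indicator
can be omitted from both lines. That is, (\ref{eq:claim}) holds.

\noindent{\rm (c)} It can also be omitted, for every $\u\in\Omega$ and every $M$,
if $F$ is of the form (\ref{eq:F}) with $g_m\circ R_0=g_m\circ R_1=g_m$ for all $m$.
\end{thm}

\begin{proof}
The rows of $[\Phi_k(x_j+i\widetilde{W}_j(T))]$ are independent, so the
$\widetilde{\rE}$-expectation of its determinant is $\cD(T,\x)$.
The bound (\ref{eq:bound}) is uniform for real $z$. Hence the two lines of
(\ref{eq:DMR}) are equal, with or without the indicator, and we need only treat the first.

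Put $Y=F(\W)\cD(T,\W(T))$. Split $\{\sigma\leq T\}$ into three events:
$\Lambda_{\rm c}$, on which $\W(\sigma)$ lies in a collision face, and
$\Lambda_a$, $a=0,1$, on which it does not and $\overline{W}(\sigma)=a$.
Split $\Lambda_{\rm c}$ further according to the first collision face, in a fixed
order, that contains $\W(\sigma)$.
A collision reflection changes neither $F$ nor $\overline{\sigma}$, so
Lemma \ref{lem:refl} gives
\begin{equation}
\rE_{\u}[Y;\Lambda_{\rm c}]=0,\qquad
\rE_{\u}[Y\1(\overline{\sigma}>T);\Lambda_{\rm c}]=0.
\label{eq:coll}
\end{equation}
The indicator $\1(\overline{\sigma}>T)$ is $1$ on $\{\sigma>T\}$ and $0$ on
$\Lambda_0\cup\Lambda_1$. Thus Lemma \ref{lem:h} and the second equality in
(\ref{eq:coll}) prove (a). Lemma \ref{lem:h} and the first equality give
\begin{equation}
\rE_{\u}[Y]-\E_{\u}[F(\X)]=\rE_{\u}[Y;\Lambda_0]+\rE_{\u}[Y;\Lambda_1].
\label{eq:ends}
\end{equation}
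In case (c), both terms on the right vanish by Lemma \ref{lem:refl}.

In case (b) we show that they cancel. By the martingale property we may assume
$T=t_1$. The strong Markov property gives
$\rE_{\v}[Y;\Lambda_a]=\rE_{\v}[U(\sigma,\W(\sigma));\Lambda_a]$, where
\[
U(s,\x)=\int_{\R^N}g_1(\y)\cD(T,\y)\prod_{j=1}^Np_{\rm BM}(T-s,y_j|x_j)\,d\y .
\]
The isometry $\gamma\x=(x_2,\dots,x_N,x_1+1)$ preserves $g_1$ and multiplies
$\cD$ by $(-1)^{N-1}(-1)^N=-1$. Therefore
\[
U(s,\gamma\x)=-U(s,\x).
\]
Now consider $\psi=\gamma\circ R_0$. It permutes the gaps
$x_2-x_1,\dots,x_1+1-x_N$ cyclically and sends $\overline{x}$ to $1-\overline{x}$.
So it maps $\Omega$ onto itself, permutes the collision faces and exchanges the
two ends. It fixes $\v$, because $R_0\v=\v-(1/N,\dots,1/N)$.
Hence $\psi\W$ has the same law and the same exit time as $\W$, and the event
$\Lambda_1$ for $\psi\W$ is the event $\Lambda_0$ for $\W$.
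On $\Lambda_0$ the point $\W(\sigma)$ is fixed by $R_0$, so
$\psi\W(\sigma)=\gamma\W(\sigma)$. Consequently
\[
\rE_{\v}[U(\sigma,\W(\sigma));\Lambda_1]
=\rE_{\v}[U(\sigma,\gamma\W(\sigma));\Lambda_0]
=-\rE_{\v}[U(\sigma,\W(\sigma));\Lambda_0],
\]
and the right side of (\ref{eq:ends}) is zero.
\end{proof}

\noindent{\bf Remark 1.}
The Markov property does not extend (b) to $M\geq2$, because the configuration
at time $t_1$ is no longer equidistant.
In \cite{Kat15} that step would need a Karlin--McGregor formula from an arbitrary
starting point, whereas Proposition 2.9 there gives it from $\v$ only.

\subsection{Determinantal point process at a fixed time}

For $\u=\v$, the kernel in Corollary 3.3 of \cite{Kat15} is
\begin{equation}
\K(s,x;t,y)=\sum_{k=1}^Np(s,x|v_k)\cM_k(t,y)-\1(s>t)\,p(s-t,x|y),
\qquad x,y\in[0,1).
\label{eq:K}
\end{equation}

\begin{cor}\label{cor:det}
For $\u=\v$ and $0<t<t_*$, the point process $\Xi(t)$ is determinantal with
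correlation kernel $\K(t,x;t,y)$.
\end{cor}

\begin{proof}
Let $\chi$ be bounded, measurable and $1$-periodic.
Theorem \ref{thm:DMR} (b) with $T=t$, the independence of the $W_j$,
Lemma \ref{lem:D} (i) and (\ref{eq:wrap}) give
\begin{align*}
\E_{\v}\Big[\prod_{j=1}^N\{1+\chi(X_j(t))\}\Big]
&=\det_{1\leq j,k\leq N}\Big[\rE_{\v}\big[\{1+\chi(W_j(t))\}\cM_k(t,W_j(t))\big]\Big]\\
&=\det_{1\leq j,k\leq N}\Big[\delta_{jk}+\int_0^1p(t,x|v_j)\chi(x)\cM_k(t,x)\,dx\Big].
\end{align*}
By the identity $\det(I+PQ)=\det(I+QP)$, this is the Fredholm determinant of the
finite-rank kernel $\K(t,x;t,y)\chi(y)$.
\end{proof}

\subsection{Failure at two times}

\begin{prop}\label{prop:false}
Let $N\geq1$, $\u=\v$ and $0<t_1<t_2\leq T$. Put $I_1=(0,\frac14)$,
$I_2=(\frac34,1)$ and
\[
g_m(\x)=\1(\overline{x}\bmod 1\in I_m),\qquad
F(\X)=g_1(\X(t_1))\,g_2(\X(t_2)).
\]
Then $F$ is a nonnegative observable of the form (\ref{eq:F}), but
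\[
J:=\rE_{\v}\big[F(\W)\,\cD(T,\W(T))\big]<0.
\]
Hence (\ref{eq:claim}) is false. Moreover, the determinant of (\ref{eq:K}) with $N$
points at each of the times $t_1,t_2$ is negative on a set of positive measure,
so $\K$ is not a spatio-temporal correlation kernel.
\end{prop}

\begin{proof}
By the martingale property we may take $T=t_2$.
The process $\overline{W}$ is a Brownian motion with variance $Nt$ started at $1/2$.
It is independent of the differences $W_k-W_j$, since they are jointly Gaussian and
uncorrelated with it. Lemma \ref{lem:D} (ii) therefore gives
\[
J=C\,\rE_{\v}\big[F(\W)\,\theta(t_2,\overline{W}(t_2))\big],
\]
with a constant $C$ that is the same for all observables depending only on
$\overline{W}$. By (\ref{eq:theta}), $(\partial_t+\frac N2\partial_z^2)\theta=0$,
so $\theta(t,\overline{W}(t))$ is a martingale.
The observable $1$ then shows that $C=1/\theta(0,1/2)>0$.

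The function $\theta(t_2,\cdot)$ is antiperiodic, and Poisson summation gives
\[
\sum_{\ell\in\Z}(-1)^\ell p_{\rm BM}(Ns,b+\ell|a)
=\sum_{m\in\Z+1/2}e^{-2\pi^2m^2Ns+2\pi im(b-a)}
=\vartheta_1\big(b-a+\tfrac12;2\pi iNs\big).
\]
Wrapping both time steps as in (\ref{eq:wrap}), with this antiperiodic kernel,
we obtain
\[
J=C\int_{I_1}da\int_{I_2}db\;
\vartheta_1(a;2\pi iNt_1)\,
\vartheta_1\big(b-a+\tfrac12;2\pi iN(t_2-t_1)\big)\,\theta(t_2,b).
\]
The first and third factors are positive. The second is negative,
because $1<b-a+\frac12<\frac32$. Thus $J<0$.

For the last assertion take $\x,\y\in[0,1)^N$ and define the $N\times N$ matrices
\begin{gather*}
P_1=[p(t_1,x_j|v_k)],\quad P_2=[p(t_2,y_j|v_k)],\quad P=[p(t_2-t_1,y_j|x_k)],\\
M_1=[\cM_j(t_1,x_k)],\quad M_2=[\cM_j(t_2,y_k)].
\end{gather*}
The matrix of $\K$ at the points $(t_1,x_j)$, $(t_2,y_j)$ is
\[
\begin{pmatrix}P_1M_1&P_1M_2\\P_2M_1-P&P_2M_2\end{pmatrix}
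=\begin{pmatrix}P_1&0\\P_2&-I\end{pmatrix}
\begin{pmatrix}M_1&M_2\\P&0\end{pmatrix},
\]
so its determinant is $\det P_1\cdot\det P\cdot\cD(t_2,\y)$.
Integrate this against $g_1(\x)g_2(\y)$ over $[0,1)^{2N}$.
By antisymmetry, first in $\y$ and then in $\x$, each of $\det P$ and $\det P_1$
may be replaced by $N!$ times the product of its diagonal entries.
By (\ref{eq:wrap}) the integral equals $(N!)^2J$, which is negative.
\end{proof}

\noindent{\bf Remark 2.}
The negative sign comes from paths on which $\overline{W}$ passes from $I_1$ through
$0$ to $I_2-1$. The process $\X$ never does this, and the indicator in
(\ref{eq:DMR}) removes such paths. That indicator does not factorize over the
particles, so (\ref{eq:DMR}) does not by itself produce a multi-time kernel.
We do not decide whether, for $N\geq2$, the process is determinantal in space-time
with some kernel other than (\ref{eq:K}).

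\begin{thebibliography}{99}

\bibitem{Def16}
Defosseux, M.:
Affine Lie algebras and conditioned space-time Brownian motions in affine Weyl chambers.
{\sf arXiv:1410.7229}

\bibitem{Dys62}
Dyson, F. J.:
A Brownian-motion model for the eigenvalues of a random matrix.
J. Math. Phys. {\bf 3}, 1191--1198 (1962)

\bibitem{EM98}
Eynard, B., Mehta, M. L.:
Matrices coupled in a chain: I. Eigenvalue correlations.
J. Phys. A {\bf 31}, 4449--4456 (1998)

\bibitem{For10}
Forrester, P. J.:
{\it Log-gases and Random Matrices}.
Princeton: Princeton University Press, 2010

\bibitem{HW96}
Hobson, D. G., Werner, W.:
Non-colliding Brownian motions on the circle.
Bull. London Math. Soc. {\bf 28}, 643--650 (1996)

\bibitem{KM59}
Karlin, S., McGregor, J.:
Coincidence probabilities.
Pacific J. Math. {\bf 9}, 1141--1164 (1959)

\bibitem{Kat14}
Katori, M.:
Determinantal martingales and noncolliding diffusion processes.
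Stochastic Process. Appl. {\bf 124}, 3724--3768 (2014)

\bibitem{Kat15}
Katori, M.:
Elliptic determinantal process of type A.
Probab. Theory Relat. Fields {\bf 162}, 637--677 (2015).
Statements and numbering are quoted from {\sf arXiv:1311.4146},
version dated 29 September 2014

\bibitem{Kat16}
Katori, M.:
Elliptic Bessel processes and elliptic Dyson models realized as temporally
inhomogeneous processes.
J. Math. Phys. {\bf 57}, 103302 (2016); {\sf arXiv:1605.02931}

\bibitem{Kat17}
Katori, M.:
Elliptic determinantal processes and elliptic Dyson models.
SIGMA {\bf 13}, 079 (2017); {\sf arXiv:1703.03914}

\bibitem{Kat19}
Katori, M.:
Macdonald denominators for affine root systems, orthogonal theta functions,
and elliptic determinantal point processes.
J. Math. Phys. {\bf 60}, 013301 (2019); {\sf arXiv:1804.07994}

\bibitem{KT13}
Katori, M., Tanemura, H.:
Complex Brownian motion representation of the Dyson model.
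Electron. Commun. Probab. {\bf 18}, no.~4, 1--16 (2013)

\bibitem{RY99}
Revuz, D., Yor, M.:
{\it Continuous Martingales and Brownian Motion}. 3rd edition,
Berlin: Springer, 1999

\bibitem{RS06}
Rosengren, H., Schlosser, M.:
Elliptic determinant evaluations and the Macdonald identities for affine root systems.
Compositio Math. {\bf 142}, 937--961 (2006)

\bibitem{TV97}
Tarasov, V., Varchenko, A.:
Geometry of $q$-hypergeometric functions, quantum affine algebras and elliptic
quantum groups.
Ast\'erisque {\bf 246}, 1--135 (1997)

\bibitem{WW27}
Whittaker, E. T., Watson, G. N.:
{\it A Course of Modern Analysis}. 4th edition,
Cambridge: Cambridge University Press, 1927

\end{thebibliography}
\end{document}
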